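\documentclass[twocolumn,nofootinbib]{revtex4}

\usepackage{amsmath}

\newcommand{\nn}{\nonumber}
\newcommand{\df}{\mathrm{d}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{Resummation of logarithms beyond scale setting in $pp \to V + {\rm jets}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the jets accompanying a vector boson have transverse momenta of order $Q \gg m_V$, the cross section contains large logarithms $L=\ln(Q^2/m_V^2)$. We determine their two highest towers to all orders in $\alpha_s$, at lowest order in the electroweak coupling, for any number of hard jets, with full color and initial-state radiation. Relative to pure jet production, the known term $\alpha L^2$ is followed by $\alpha\,\alpha_s^r L^{2r+1}$ and $\alpha\,\alpha_s^r L^{2r}$. We sum both series in closed form from $r=2$ on, the lower orders being contained in existing fixed-order calculations. The leading terms come from soft gluons that split into quarks. They do not form a Sudakov exponential and cannot be absorbed into the renormalization or factorization scale.
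\end{abstract}

\maketitle

Events with a $W$ or $Z$ boson and energetic jets are a dominant background wherever new physics is sought in missing energy or leptons. These searches now select jets whose transverse momenta $p_T$ exceed the boson mass $m_V$ by more than an order of magnitude. Predictions in this region depend logarithmically on $p_T/m_V$, and to trust a truncated perturbative series one needs to know how these logarithms continue at the orders that have not been computed.

Fixed-order calculations of $V+{\rm jets}$ have reached next-to-next-to-leading order (NNLO) for one jet~\cite{NNLO} and next-to-leading order (NLO) for up to five~\cite{W5j}. Threshold logarithms have been resummed~\cite{BLS}, and there are systematic prescriptions for assigning scales to multijet events~\cite{MINLO}.

The logarithms of $p_T/m_V$ were addressed by Bauer and Lange~\cite{BL}. They argued that a leading series $\alpha_s^j\ln^{2j}(p_T/m_V)$ is summed by choosing a factorization scale of order $p_T$, and found that this choice brings leading order (LO) spectra close to NLO ones. When the boson itself is required to have large transverse momentum, the logarithms are single ones and have been resummed with fragmentation functions~\cite{Berger}. When only the jets are required to be hard, the boson can be radiated softly from a pure jet event. This gives a double logarithm~\cite{Baur}, which is a source of the giant $K$-factors studied by Rubin, Salam and Sapeta~\cite{RSS}. Higher orders in this second case have been estimated numerically~\cite{RSS} and simulated with weak parton showers~\cite{showers}, but to our knowledge they have not been resummed analytically.

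In this letter we carry out that resummation. At lowest order in the electroweak coupling, the cross section is the jet cross section times the mean number of bosons per event, so the theory of multiplicities~\cite{DKMT,CDFW,CDW,MSS} applies. The closest earlier result is by Bates, Kuzmin and Salam~\cite{BKS}, who obtained the final-state Lund multiplicity in QCD+QED at next-to-double-logarithmic (NDL) accuracy. With a transverse momentum cut in place of $m_V$, that order corresponds to the final-state part of our leading tower. We go one logarithmic order further and include incoming hadrons and a general hard process. The extra order is reached by treating the last gluon of the cascade as a massive particle, an idea we take from work on heavy quark multiplicities~\cite{MN,Seymour}.

We consider $n\ge 2$ well separated jets with radii of order one and transverse momenta of order $Q$. There is no veto on further jets, and the momentum of $V$ is integrated over. The jet observable is parity even and has no large logarithms of its own, and the incoming momentum fractions are not close to 0 or 1. The quarks are $n_f$ massless flavors.\footnote{We omit top quarks, and with them graphs in which $V$ is attached to a closed quark loop. These graphs are absent for the $W$, and for the $Z$ their axial part is only meaningful together with the top loop.} With $a=\alpha_s/2\pi$ and $L=\ln(Q^2/m_V^2)$ we write
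\begin{equation}
\df\sigma_{V+n}=\df\sigma^{\rm LO}_{n}\sum_{r,j}c_{rj}\,a^rL^j\,,
\label{eq:series}
\end{equation}
where $\df\sigma_n$ is the pure jet cross section. The inclusive spectrum of the hardest jet in $V+j$ is covered by $n=2$. Its lowest order is an additional term without logarithms, and $r=0,1,2$ are its NLO, NNLO and N$^3$LO.

We call $d=2r+2-j$ the deficit of a term. It will turn out that $d=0$ occurs only at $r=0$. We therefore refer to $d=1$ as leading logarithmic (LL) and to $d=2$ as next-to-leading logarithmic (NLL). In the language of multiplicities these are NDL and NNDL. We will compute $c_{02}$, $c_{13}$, and all LL and NLL terms with $r\ge2$. The remaining terms with $r\le1$ are part of the NLO result for $V+n$ jets.

Our input is the coherent branching description of QCD cascades. It states that mean multiplicities are given, for the highest power of the logarithm and the one below it, by successive branchings ordered in angle, with the lowest-order splitting functions and with the coupling evaluated at the relative transverse momentum~\cite{DKMT,CDFW,MSS}. For an incoming parton, the line entering the hard process follows DGLAP evolution, and each parton it emits starts a final-state cascade~\cite{MW,CDW,MSS}. Emission of $V$ is ordered in angle as well. It couples to a current that massless QCD conserves, so a soft $V$ sees only the total flavor charge of a narrower bundle of partons.

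We begin with emission from a single pair of partons. For a soft vector particle of momentum $k$ and mass $M$, the eikonal factor of two lightlike momenta is
\begin{equation}
\frac{\df^3k}{(2\pi)^3\,2k^0}\,\frac{2p_i\cdot p_j}{(p_i\cdot k)(p_j\cdot k)}
=\frac{\df y}{4\pi^2}\,\frac{\df m_T^2}{m_T^2}\,,
\label{eq:dipole}
\end{equation}
where $y$ and $m_T^2=k_T^2+M^2$ refer to the rest frame of the pair. The range is $m_T>M$ and $|y|<\ln(\sqrt{s_{ij}}/m_T)$, with $s_{ij}=2p_i\cdot p_j$. A mass thus acts exactly like a cut $k_T>M$ on a massless particle. At each end of the rapidity range, the full kernel $[1+(1-z)^2]/z$ differs from $2/z$ by a term whose integral is $-3/2$. In a quark pair of mass squared $m_V^2e^t$, produced by a flavor-blind current, each quark or antiquark $c$ therefore radiates $w_cD(t)$ bosons up to a constant, where
\begin{equation}
D(t)=e_2-\tfrac32\,e_1\,,\qquad e_j\equiv t^j/j!\,.
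\label{eq:D}
\end{equation}
In terms of the chiral couplings for $c\to c'V$,
\begin{equation}
w_{c'c}=\frac{|g_L^{c'c}|^2+|g_R^{c'c}|^2}{16\pi^2}\,,\qquad w_c=\sum_{c'}w_{c'c}\,.
\end{equation}
Helicity averages suffice because QCD conserves parity and only one boson is emitted. We also define
\begin{equation}
A=\frac13\sum_{c=q,\bar q}w_c\,.
\end{equation}
For $V=W^+$, four species have $w_c=\alpha_W/8\pi$, so that $A=\alpha_W/6\pi$.

Now let $N_i(t)$ be the mean number of bosons within an angle $\theta$ of an outgoing parton $i$ of energy $E$, where $t=\ln(E^2\theta^2/m_V^2)$. Coherent branching gives
\begin{align}
N_i'(t)={}&w_iD'(t)+\sum_{i\to jl}\int_0^1\!\df z\,a\,\hat P_{ji}(z)\big[N_j(t+2\ln z)
\nn\\
&+N_l(t+2\ln(1-z))-N_i(t)\big]\,.
\label{eq:branching}
\end{align}
Here $\hat P$ are the unregularized kernels, with a factor $1/2$ for $g\to gg$, while $w_g=0$ and $N_i=0$ for $t<0$.

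As it stands, Eq.~\eqref{eq:branching} is accurate for $d\le1$. To see what is missing at $d=2$, follow the ancestors of the boson back to the hard process. Soft gluons that are not among them cancel against virtual corrections, as the bracket in Eq.~\eqref{eq:branching} shows. Among the ancestors, every missing soft or collinear logarithm raises $d$ by one. There are then two cases.

If no ancestor is a soft gluon, each power of $a$ brings at most one logarithm, and $d\ge r$. For $r=2$ we need only the limit of strongly ordered angles, which Eq.~\eqref{eq:branching} describes, and $r\ge3$ does not contribute.

If some ancestor is a soft gluon, a branching $g\to q\bar q$ must follow it, since gluons do not radiate $V$. The last such branching has no soft logarithm and uses one unit of $d$. The cascade leading up to it is therefore needed only to one logarithm below its highest power, which Eq.~\eqref{eq:branching} again provides. The only other way to reach $d=2$ is to lose a second logarithm within $g\to q\bar qV$ itself, with this gluon soft. This includes pairs whose opening angle is comparable to the emission angle of the gluon, for which angular ordering is not adequate.\footnote{Interference between $V$ emission from the pair and from another quark line requires the opening angle of the neutral pair, the emission angle of $V$ and the angle to the other line all to be comparable. This costs two more logarithms and has $d\ge3$.}

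This last step can be computed without angular ordering. The amplitude for a set of harder partons to emit a soft quark pair of total momentum $k$ is the eikonal current $\sum_i\T_i\,p_i^\mu/(p_i\cdot k)$ times $g_s^2\langle q\bar q|j_\mu|0\rangle/k^2$, where $j_\mu$ is the color current of the quarks~\cite{CG}. Attaching $V$ to the pair only changes the last matrix element to $\langle q\bar qV|j_\mu|0\rangle$. Squared and integrated at fixed $k$, this is proportional to $k_\mu k_\nu-k^2g_{\mu\nu}$, and the first term drops out by color conservation. What remains is the emission of a gluon of mass $M^2=k^2$, times a spectral weight.

For $q\bar q$ alone the weight is $(a/3)\,\df M^2/M^2$ per flavor. For $q\bar qV$ it is multiplied by the boson count of Eq.~\eqref{eq:D}, because color is an overall factor. By Eq.~\eqref{eq:dipole}, the massive gluon is emitted like a massless one with $k_T>M$. A soft gluon with $t=\ln(k_T^2/m_V^2)$ thus yields
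\begin{equation}
A\int_0^t\df\tau\,a(\tau)\,D(\tau)
\label{eq:source}
\end{equation}
bosons through its own splitting, where $a(\tau)$ is the coupling at the scale $m_V^2e^\tau$. There is no constant shift of the upper limit, which would have been an NLL effect. We use Eq.~\eqref{eq:source} for this term of Eq.~\eqref{eq:branching}. For a gluon that is not soft, doing so affects only $c_{12}$ and terms with $d\ge3$.

In all other terms we keep the $z$ dependence of $N_g$ and of the coupling where they multiply the soft pole, and drop it elsewhere. The error is again confined to $c_{12}$ and $d\ge3$. The soft pole gives $C_iI(t)$, with $C_i=C_F$ or $C_A$ and
\begin{equation}
I'=aN_g\,,\qquad J'=I\,,\qquad H'=aJ\,.
\label{eq:IJH}
\end{equation}
The functions $J$ and $H$ will be needed shortly, and all three vanish at $t=0$. The regular parts of the kernels integrate to $-3C_F/2$ for $q\to gq$, to $-11C_A/6$ for $g\to gg$, and to $1/3$ per flavor for $g\to q\bar q$. Writing $N_c=w_cD+\bar N$ for quarks, we obtain
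\begin{align}
\bar N'&=C_FI-\tfrac32C_F\,aN_g\,,
\nn\\
N_g'&=C_AI-(b+\phi)\,aN_g+\phi\,a\bar N+A\,aD\,,
\label{eq:system}
\end{align}
where $\phi=2n_f/3$, $b=11C_A/6-n_f/3$ and $a'=-ba^2$.

To solve these equations, set $\bar a=C_Aa(t)$ and insert
\begin{align}
N_g&=\frac{A}{C_A}\sum_{r\ge1}\bar a^r\,(e_{2r+1}+u_re_{2r})\,,
\nn\\
I&=\frac{A}{C_A^2}\sum_{r\ge2}\bar a^r\,(e_{2r}+v_re_{2r-1})\,,
\nn\\
J&=\frac{A}{C_A^2}\sum_{r\ge2}\bar a^r\,(e_{2r+1}+\lambda_re_{2r})\,.
\end{align}
The highest powers of $t$ match because $e_j'=e_{j-1}$. The next powers give $u_1=v_2=\lambda_2=-3/2$ and $u_2=-3/2-\phi/C_A$. For $r\ge3$ they give
\begin{align}
v_r&=u_{r-1}+(r-1)\,b/C_A\,,
\nn\\
\lambda_r&=v_r+(r-1)\,b/C_A\,,
\nn\\
u_r&=v_r+(r-2)\,b/C_A-\delta\,,
\end{align}
with $\delta=\phi\,(C_A-C_F)/C_A^2$. Hence, for $r\ge3$,
\begin{align}
u_r&=-\frac32+\frac{r(r-2)\,b-\phi}{C_A}-(r-2)\,\delta\,,
\nn\\
\lambda_r&=-\frac32+\frac{(r-1)^2\,b-\phi}{C_A}-(r-3)\,\delta\,.
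\end{align}
At $t=L$, with $a=\alpha_s(Q)/2\pi$ and $\nu^2=C_AaL^2$, the sums are
\begin{align}
J=\frac{A}{C_A^2}\bigg\{&L\Big(\frac{\sinh\nu}{\nu}-1-\frac{\nu^2}{6}\Big)-\frac32\,h-\frac{\phi}{C_A}\,\tilde h
\nn\\
&+\frac{b}{C_A}\Big[\tilde h+\frac{\nu^2}{4}(\cosh\nu+2)-\frac{3\nu}{4}\sinh\nu\Big]
\nn\\
&-\delta\Big[\frac\nu2\sinh\nu-\frac{\nu^2}{2}-\frac{\nu^4}{12}-3\tilde h\Big]\bigg\}\,,
\label{eq:J}
\end{align}
where $h=\cosh\nu-1-\nu^2/2$ and $\tilde h=h-\nu^4/24$. The other two functions start at NLL, and to that order
\begin{equation}
I=A\,h/C_A^2\,,\qquad H=A\,\tilde h/C_A^3\,.
\label{eq:IH}
\end{equation}
Integrating Eq.~\eqref{eq:system} once, and dropping the terms with $r\le1$ that we leave to fixed order, we find for outgoing partons
\begin{align}
N_c={}&w_ce_2+C_FJ-\tfrac32C_FI\,,
\nn\\
N_g={}&A\,(ae_3+ba^2e_4)+C_AJ
\nn\\
&-(b+\phi)I+\phi\,C_FH\,.
\label{eq:final_legs}
\end{align}

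For an incoming parton, let $f_i(x,t)$ be the parton distribution at the scale $m_V^2e^t$. Let $F_i(x,t)$ be the same distribution weighted by the number of bosons emitted at smaller angles. A boson is either present before a branching $j\to il$, or is emitted by the incoming line, or belongs to the cascade of $l$. Thus
\begin{align}
F_i'={}&a\,(PF)_i+t\,(wf)_i
\label{eq:isr}\\
&+\sum_j\int_x^1\frac{\df z}{z}\,a\,\hat P_{ij}(z)f_j\Big(\frac xz\Big)N_l(t+2\ln(1-z))\,,
\nn
\end{align}
with $F=0$ at $t=0$. Here $P$ is the matrix of regularized DGLAP kernels, acting by convolution, and $w$ is the flavor matrix $w_{c'c}$. We have dropped shifts of $t$ by $\ln z$ and the single logarithm of direct emission. For $r\ge2$ both have $d\ge3$.

We treat the soft pole in the last term as before. Split $P=P_d+P_o$ into its diagonal and off-diagonal parts, and let $P_w$ be $P_o$ weighted by the $w_l$ of the emitted quark or antiquark. Let $C$ and $\gamma$ be diagonal, with entries $C_F$ and $3C_F/2$ for quarks and $C_A$ and $b$ for gluons. After the pole $2C_i/(1-z)$ is subtracted, the diagonal integral is $(P_d-\gamma)f$ by the definition of the plus distribution. Equation~\eqref{eq:isr} becomes $F'=aPF+Sf$, with
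\begin{align}
S(t)={}&t\,w+a\,e_2P_w+I\,C
\nn\\
&+aN_g\,(P_d-\gamma)+a\bar NP_o\,.
\label{eq:S}
\end{align}
Since $f'=aPf$, the solution is
\begin{equation}
F(L)=\int_0^L\df t\;e^{\eta P}S(t)\,e^{-\eta P}f(L)\,,
\end{equation}
where $\eta=\int_t^La(\tau)\df\tau=a(L-t)+ba^2(L-t)^2/2+\dots$, expanded in the coupling at $Q$.

We now expand in commutators with $P$, each of which raises $d$ by one. The first term of Eq.~\eqref{eq:S} needs two commutators, the second and third need one, and the last two need none. The integrals follow from Eq.~\eqref{eq:IJH} and $\int_0^L\df t\,e_i(t)e_j(L-t)=e_{i+j+1}(L)$, and give
\begin{align}
F=\Big\{&e_2\,w+ae_3K+a^2e_4\big(bK+[P,K]\big)+J\,C
\nn\\
&+I\,(P_d-\gamma)+H\big([P,C]+C_FP_o\big)\Big\}f\,,
\label{eq:F}
\end{align}
with $K=[P,w]+P_w$. Crossing gives $\sum_{c'}w_{cc'}=w_{\bar c}$, so the two parts of $K_{cg}$ cancel. The only nonzero entries are $K_{gc}=2w_cP_{gq}$. They describe an incoming quark that turns into a gluon, with radiation from the quark both before and after the branching.

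It remains to combine the legs. They are correlated by soft gluons at large angles, each of which carries $N_g$ bosons. By Eq.~\eqref{eq:dipole}, a pair of hard partons contributes
\begin{equation}
-2\,\T_i\cdot\T_j\int_0^{L_{ij}}\!\df t\,(L_{ij}-t)\,aN_g=-2\,\T_i\cdot\T_j\,J(L_{ij})\,,
\end{equation}
where $L_{ij}=\ln(s_{ij}/m_V^2)$. To NLL accuracy $J(L_{ij})=J+I\ln(s_{ij}/Q^2)$. Because $\sum_i\T_i=0$, the first term sums to $J\sum_iC_i$, which is already contained in Eqs.~\eqref{eq:final_legs} and \eqref{eq:F}. Adding the second term, we arrive at our main result,
\begin{align}
\df\sigma_{V+n}={}&\sum\int\df x_1\df x_2\,\df\hat\sigma_n\,\bigg\{F_1f_2+f_1F_2
\label{eq:main}\\
&+f_1f_2\Big[\sum_{i\in{\rm out}}N_i-I\sum_{i\ne j}\langle\T_i\cdot\T_j\rangle\ln\frac{s_{ij}}{Q^2}\Big]\bigg\}\,.
\nn
\end{align}
The first sum runs over partonic channels, $\df\hat\sigma_n$ is the $2\to n$ QCD Born cross section, and $\langle\T_i\cdot\T_j\rangle$ are its normalized color correlations. Couplings and parton distributions are evaluated at $Q$. Adding the terms of Eq.~\eqref{eq:main} with $r\ge2$ to the exact terms with $r\le1$ gives every $c_{rj}$ with $j\ge2r$. In particular, this predicts the $L^5$ and $L^4$ terms of $V+n$ jets at NNLO and of the hardest-jet spectrum in $V+j$ at N$^3$LO.

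We can now return to scale setting. The LL terms with $r\ge2$ are, in each channel,
\begin{equation}
\df\sigma_n^{\rm LO}\,\frac{A}{C_A^2}\Big(\sum_{i=1}^{n+2}C_i\Big)\,L\Big(\frac{\sinh\nu}{\nu}-1-\frac{\nu^2}{6}\Big)\,.
\label{eq:LL}
\end{equation}
All coefficients are positive, so the channels cannot cancel. On the other hand, the LO cross section for $V+n$ jets grows at most as $L^2$. Evaluating its couplings and parton distributions at any scales between $m_V$ and $Q$, even event by event, multiplies it by a series in $aL$. This produces at most $a^rL^{r+2}$, which falls short of $a^rL^{2r+1}$ for every $r\ge2$. No such choice of scales resums the leading logarithms. Moreover, relative to the LO $V+j$ spectrum, the series $\alpha_s^jL^{2j}$ anticipated in Ref.~\cite{BL} stops at $j=1$ and continues as $\alpha_s^jL^{2j-1}$. The practical recommendation of that work remains sound, since $\mu\sim p_T$ is the natural scale of the Born factor in Eq.~\eqref{eq:main}.

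We have checked the result in three ways. First, Eq.~\eqref{eq:main} does not depend on the definition of $Q$ to the stated accuracy. Under a change of $\ln Q^2$ the legs vary by $I\sum_iC_i$, and the dipole term varies by the opposite amount.

Second, for a quark pair from a color-singlet source, the term proportional to $Aa^2$ is a tree-level integral over the mass of one gluon. Using Eq.~\eqref{eq:D} both for this gluon and for the boson gives, per leg,
\begin{equation}
AC_Fa^2\!\int_0^L\!\df\tau\,D(L-\tau)D(\tau)\simeq AC_Fa^2\Big(\frac{L^5}{120}-\frac{L^4}{8}\Big)\,,
\end{equation}
in agreement with Eq.~\eqref{eq:final_legs}.

Third, the chain $q\to g\to q\bar q\to V$ behind the $L^5$ term can be compared with independent multiloop results. Replace $V$ by a massless gluon, so that $w_c\to C_Fa$. Weight it with the power $\omega$ of its energy fraction and work in $4-2\epsilon$ dimensions. The ordered angular integrals of a chain of $p$ branchings give $(-\epsilon)^{-p}/p!$. Each $g\to q\bar q$ gives $\phi a$. Each soft emission gives $2C_ia/(\omega-2s\epsilon)$, where $s$ counts that branching and all later ones. Label the three steps $1,2,3$, strip off their factors $C_Fa$, $\phi a$ and $C_Fa$, and set $\omega=1$. The bare chains are then
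\begin{align}
B_1&=B_3=\frac{-2}{\epsilon(1-2\epsilon)}\,,\qquad B_2=-\frac1\epsilon\,,
\nn\\
B_{12}&=\frac{1}{\epsilon^2(1-4\epsilon)}\,,\qquad B_{23}=\frac{1}{\epsilon^2(1-2\epsilon)}\,,
\nn\\
B_{123}&=\frac{-2}{3\epsilon^3(1-2\epsilon)(1-6\epsilon)}\,.
\end{align}
Mass factorization reads $B_{123}=R_{123}+R_{12}Z_3+R_1Z_{23}+Z_{123}$, and likewise for the shorter chains, with $R$ finite and $Z$ a sum of poles. One finds $Z_3=-2/\epsilon$, $Z_{23}=1/\epsilon^2+2/\epsilon$, $R_1=-4-8\epsilon+\dots$ and $R_{12}=8+\dots$, so the residue of $Z_{123}$ is $-104/3+16+16=-8/3$. The splitting function is $-p$ times the residue. Restoring $\omega$, we obtain
\begin{align}
P^T_{gg}&\supset-\frac{32}{3}\,\frac{C_Fn_f}{\omega^2}\Big(\frac{\alpha_s}{4\pi}\Big)^2\,,
\nn\\
P^T_{gq}&\supset\frac{128}{3}\,\frac{C_F^2n_f}{\omega^4}\Big(\frac{\alpha_s}{4\pi}\Big)^3\,.
\end{align}
Both agree with the two- and three-loop timelike splitting functions, as given in Eqs.~(3.3), (3.4) and Table~1 of Ref.~\cite{Vogt}.

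The factorials in Eq.~\eqref{eq:LL} make the series converge quickly. For $W^\pm$ emission in $qg\to qg$, the ratio of the $L^5$ term to the $L^2$ term is $(26/135)\,a^2L^3$. At $Q=4$~TeV and $\alpha_s=0.08$ this is about $1.5\%$, and the next LL term is smaller by $\nu^2/42\approx0.06$. At this value, $L\approx8$, the NLL terms are not small compared with the LL ones, since $\lambda_2$ alone gives a relative correction $-15/(2L)$. For the LHC the two towers therefore indicate the size of the higher logarithms rather than a precise shift. They give no sign of a further giant $K$-factor. Their importance grows at higher energies and for lighter bosons, such as virtual photons, to which Eq.~\eqref{eq:main} applies unchanged.

Like other resummations of multiplicities, our derivation rests on coherent branching and not on an operator proof of factorization. In hadron collisions coherence is violated by Glauber exchange~\cite{FKS,BFH,BHNS}. At least two such exchanges are needed, and the resulting series lie two logarithms below the double-logarithmic one~\cite{BHNS}. The emission of a colorless boson commutes with the Glauber phases, so they cancel unless a quark-gluon transition is also present, which costs a third logarithm. By this power counting they enter at $d=3$, and would have to be considered in an extension to the next tower. Cuts on the decay products of $V$ and higher orders in the electroweak coupling are not included here.

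To summarize, we have resummed the logarithms of $p_T/m_V$ in $pp\to V+n$ jets, for observables that are inclusive in the boson momentum. Beyond the first two orders the leading terms come from bosons radiated by secondary quarks in the soft gluon cascade, and no choice of scales between $m_V$ and $p_T$ reproduces them. Equation~\eqref{eq:main} gives these terms and the next tower in closed form, using only color-correlated Born cross sections for jet production and lowest-order splitting functions.

\begin{thebibliography}{99}

\bibitem{NNLO}
R.~Boughezal, C.~Focke, X.~Liu and F.~Petriello, Phys.\ Rev.\ Lett.\ {\bf 115}, 062002 (2015);
A.~Gehrmann-De~Ridder, T.~Gehrmann, E.~W.~N.~Glover, A.~Huss and T.~A.~Morgan, Phys.\ Rev.\ Lett.\ {\bf 117}, 022001 (2016).

\bibitem{W5j}
Z.~Bern {\it et al.}, Phys.\ Rev.\ D {\bf 88}, 014025 (2013).

\bibitem{BLS}
T.~Becher, C.~Lorentzen and M.~D.~Schwartz, arXiv:1106.4310.

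\bibitem{MINLO}
K.~Hamilton, P.~Nason and G.~Zanderighi, JHEP {\bf 10}, 155 (2012).

\bibitem{BL}
C.~W.~Bauer and B.~O.~Lange, arXiv:0905.4739.

\bibitem{Berger}
E.~L.~Berger, J.~Gao, Z.-B.~Kang, J.-W.~Qiu and H.~Zhang, arXiv:1503.08836.

\bibitem{Baur}
U.~Baur, Phys.\ Rev.\ D {\bf 75}, 013005 (2007).

\bibitem{RSS}
M.~Rubin, G.~P.~Salam and S.~Sapeta, JHEP {\bf 09}, 084 (2010), arXiv:1006.2144.

\bibitem{showers}
J.~R.~Christiansen and T.~Sj\"ostrand, JHEP {\bf 04}, 115 (2014);
J.~R.~Christiansen and S.~Prestel, arXiv:1510.01517.

\bibitem{DKMT}
Yu.~L.~Dokshitzer, V.~A.~Khoze, A.~H.~Mueller and S.~I.~Troyan, {\it Basics of Perturbative QCD} (Editions Fronti\`eres, 1991).

\bibitem{CDFW}
S.~Catani, Yu.~L.~Dokshitzer, F.~Fiorani and B.~R.~Webber, Nucl.\ Phys.\ B {\bf 377}, 445 (1992).

\bibitem{CDW}
S.~Catani, Yu.~L.~Dokshitzer and B.~R.~Webber, Phys.\ Lett.\ B {\bf 322}, 263 (1994).

\bibitem{MSS}
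R.~Medves, A.~Soto-Ontoso and G.~Soyez, arXiv:2205.02861; arXiv:2212.05076.

\bibitem{BKS}
S.~D.~Bates, M.~V.~Kuzmin and G.~P.~Salam, arXiv:2612.35627.

\bibitem{MN}
A.~H.~Mueller and P.~Nason, Nucl.\ Phys.\ B {\bf 266}, 265 (1986).

\bibitem{Seymour}
M.~H.~Seymour, Nucl.\ Phys.\ B {\bf 436}, 163 (1995).

\bibitem{MW}
G.~Marchesini and B.~R.~Webber, Nucl.\ Phys.\ B {\bf 310}, 461 (1988).

\bibitem{CG}
S.~Catani and M.~Grazzini, Nucl.\ Phys.\ B {\bf 570}, 287 (2000).

\bibitem{Vogt}
A.~Vogt, JHEP {\bf 10}, 025 (2011), arXiv:1108.2993.

\bibitem{FKS}
J.~R.~Forshaw, A.~Kyrieleis and M.~H.~Seymour, JHEP {\bf 09}, 128 (2008), arXiv:0808.1269.

\bibitem{BFH}
A.~Banfi, J.~R.~Forshaw and J.~Holguin, arXiv:2511.11799.

\bibitem{BHNS}
T.~Becher, P.~Hager, M.~Neubert and D.~Schwienbacher, arXiv:2603.12383.

\end{thebibliography}

\end{document}
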